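# The Positivity Threshold of Hard Sphere Percus-Yevick Theory in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Percus-Yevick pair distribution function $g_2(r)$ of hard spheres can become negative at high density. Katzav, Berdichevsky and Schwartz computed the lowest volume fraction $\eta_c(d)$ at which this happens for $3\le d\le 9$. They suggested that it follows random close packing and scales as $d\,2^{-d}$ or $d\ln d\,2^{-d}$. We prove that, for even and odd $d\to\infty$,
$$\eta_c(d)=(e/8)^{d/2}\exp\big[(1.672\ldots+o(1))\sqrt d\,\big],$$
where the constant is fixed by an explicit equation involving a Bessel function. The threshold therefore exceeds both proposed scalings by an exponentially large factor. The result follows from a closed formula for the large-$d$ limit of $g_2(r)$, valid uniformly in $r$, from zero density up to and across the threshold.

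## I. Introduction

Hard spheres are the standard reference system of liquid state theory, and the Percus-Yevick (PY) equation [1] is the best known closed equation for their pair structure. It is solvable in three dimensions [2], reduces to algebraic equations in every odd dimension [3], and can be expanded in the density in even dimensions [4].

Nothing in the equation forces $g_2(r)$ to be nonnegative. Katzav, Berdichevsky and Schwartz [5] located the volume fraction $\eta_c(d)$ at which positivity is first lost for $3\le d\le9$, and expected the phenomenon to continue in higher dimensions. They fitted their values to $(c_1+c_2d)2^{-d}$, a form used for maximally random jammed packings [6], and to $d\ln d\,2^{-d}$, the replica prediction for glass close packing [7]. On this basis they proposed that $\eta_c$ marks random close packing. Later numerical work followed the PY solution to higher dimensions, at densities near the glass transition [8]. To our knowledge, the asymptotics of $\eta_c(d)$ has not been determined.

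The scale $(e/8)^{d/2}=2^{-(0.7786\ldots)d}$ is familiar from related problems. Frisch and Percus [9] found a spinodal there by summing ring diagrams. Parisi and Slanina [10] studied the limiting density of a simplified hypernetted chain equation, and described the structure factor by a cutoff in wavenumber. These treatments are heuristic and do not solve the PY equation. The same scale appears for the test pair correlations of Torquato and Stillinger [11]. A PY solution with $g_2\ge0$ is admissible in their program, which is dual to the Cohn-Elkies bound [12]. The rate of that bound was shown by OpenAI in 2026 to be $2^{-(0.6044\ldots+o(1))d}$ (see Ref. [13]). This caps the densities at which $g_2$ can be nonnegative, but does not locate $\eta_c$.

Here we determine both the exponential rate of $\eta_c(d)$ and its leading correction. We also obtain the limiting shape of $g_2$, the contact value, and the position of the point where positivity fails.

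Section II puts the PY equation in a self-dual form. Section III states and proves the results. Section IV compares them with the published thresholds and with random close packing, and Section V concludes. Two auxiliary lemmas are proved in the appendices.

## II. A self-dual form of the Percus-Yevick equation

We take the sphere diameter as the unit of length and put $\nu=d/2$. Let $B$ be the ball $r<1$, $B^c$ its complement, $\chi$ its indicator function and $V=\pi^\nu/\Gamma(\nu+1)$ its volume. At number density $\rho$ the volume fraction is $\eta=2^{-d}\rho V$. The PY equation for $h=g_2-1$ and the direct correlation function $c$ is
$$h=c+\rho\,c*h,\qquad h=-1\ \text{ in }B,\qquad c=0\ \text{ in }B^c. \tag{1}$$

By a *solution* we mean a pair of real, radial, square integrable functions satisfying Eq. (1). The structure factor is $S=1+\rho\tilde h$, where the tilde denotes the Fourier transform. Since $\tilde h=\tilde cS$, square integrability of $h$ is automatic when $S$ is bounded. The function $\gamma=h-c=\rho\,c*h$ is continuous, and $g_2=1+\gamma$ outside the core. We define $\eta_c(d)$ as the infimum of the volume fractions at which a solution has $g_2(r)<0$ for some $r>1$.

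It is convenient to measure the density by a wavenumber,
$$\kappa=2\pi\rho^{2/d},\qquad\text{so that}\qquad \eta=\frac{(\kappa/8)^\nu}{\Gamma(\nu+1)}. \tag{2}$$
From now on, an integral without a differential is taken with respect to $V^{-1}d^dr$, so that $\int_B1=1$. Define
$$(T\phi)(r)=\rho\,\tilde\phi(\kappa r)=\frac{\kappa}{2\nu}\int (rr')^{1-\nu}J_{\nu-1}(\kappa rr')\,\phi(r'). \tag{3}$$
Because $\rho^2=(\kappa/2\pi)^d$, the operator $T$ is symmetric and $T^2=1$ on real radial $L^2$ functions.

Let $\mathcal E=TL^2(B)$ be the space of such functions whose Fourier transform is supported in $k\le\kappa$. By the Paley-Wiener theorem, these are exactly the real radial $L^2$ functions that extend to even entire functions of $r$ of exponential type at most $\kappa$. Each satisfies $|\phi(r)|\le \mathrm{const}\cdot e^{\kappa|\mathrm{Im}\,r|}$. The orthogonal projection onto $\mathcal E$ is $P=T\chi T$. We write
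$$\|\phi\|^2=\int_{B^c}\phi^2$$
for the *exterior* norm.

The operator $\chi P\chi$ is compact. It does not have eigenvalue 1, because a nonzero entire function cannot vanish on $B^c$. Its norm is therefore less than 1, and for fixed $d$ and $\kappa$ the exterior norm is equivalent to the $L^2$ norm on $\mathcal E$.

Now put $u=-Tc$ and $w=-Th$. The condition on $c$ says that $u\in\mathcal E$, and the convolution equation becomes
$$w=\frac{u}{1+u},\qquad S(\kappa r)=\frac1{1+u(r)}. \tag{4}$$
If $1+u$ vanished at some $r>0$, then $w$ would not be square integrable. Since $u\to0$ at infinity, we have $1+u>0$ for $r>0$. In particular $w<1$ and $wu\ge0$.

For $\phi=Tf$ with $f\in L^2(B)$, we have $\int w\phi=-\int hf$ and $\phi(0)=\rho V\int f$. The core condition is thus equivalent to
$$\int w\phi=\frac{\phi(0)}{\rho V}\qquad\text{for all }\phi\in\mathcal E. \tag{5}$$
Conversely, every $u\in\mathcal E$ for which $w=u/(1+u)$ is square integrable and satisfies Eq. (5) gives a solution of Eq. (1).

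## III. The breakdown of PY in high dimensions

We measure distance from contact by $y=\nu(r^2-1)$, so that $r\simeq1+y/d$. For $b\ge0$ let
$$G_b(y)=1+e^{-y/2}\int_0^b e^{p^2/2}J_0(p\sqrt y)\,p\,dp. \tag{6}$$

**Theorem 1.** *Let $d\to\infty$ along any sequence, with densities such that*
$$\frac{\max(\kappa-\nu,0)}{\sqrt\nu}\to b<\infty. \tag{7}$$
*For large $d$, Eq. (1) has exactly one solution. It satisfies*
$$\sup_{r>1}\big|g_2(r)-G_b(y)\big|\to0,\qquad \frac{S(0)^{-1}-1}{2^d\eta}\to e^{b^2}.$$

The case $b=0$, where $G_0=1$, includes all densities with $\kappa\le\nu$.

Let $j=3.8317\ldots$ be the first positive zero of $J_1$.

**Theorem 2.** *The equation*
$$\int_0^{j}e^{-z^2/2b^2}J_1(z)\,dz=1 \tag{8}$$
*has a unique positive root $b_c\simeq2.365$. As $d\to\infty$,*
$$\eta_c(d)=(e/8)^{d/2}\exp\Big[\Big(\frac{b_c}{\sqrt2}+o(1)\Big)\sqrt d\,\Big]. \tag{9}$$
*At $\eta=\eta_c(d)$, the contact value $g_2(1^+)$ tends to $e^{b_c^2/2}\simeq16.4$. The minimum of $g_2$ outside the core lies at $r=1+(y_c+o(1))/d$, where $y_c=j^2/b_c^2\simeq2.625$.*

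We first deduce Theorem 2 from Theorem 1. We then prove Theorem 1 by solving a linear problem and showing that the PY solution stays close to it.

### A. The threshold

*Proof of Theorem 2.* Let $b>0$, and write $\psi(x)$ for the integral in Eq. (6) with $\sqrt y=x$. Using $xpJ_0(px)=\partial_p[pJ_1(px)]$ and integrating by parts gives $\psi'-x\psi=-be^{b^2/2}J_1(bx)$. Since $G_b(0)=e^{b^2/2}$, it follows that
$$G_b(y)=e^{b^2/2}\Big[1-\int_0^{b\sqrt y}\omega(z)J_1(z)\,dz\Big],\qquad \omega(z)=e^{-z^2/2b^2}. \tag{10}$$

The integral increases while $b\sqrt y<j$. For $Z>j$,
$$\int_j^Z\omega J_1\,dz=-\omega(Z)\,[J_0(Z)-J_0(j)]+\int_j^Z\omega'(z)\,[J_0(z)-J_0(j)]\,dz<0,$$
because $J_0(j)$ is the global minimum of $J_0$. So $G_b$ attains its minimum only at $y=j^2/b^2$. Also $G_b\to1$ as $y\to\infty$.

The left side of Eq. (8) increases strictly with $b$, from $0$ to $1-J_0(j)>1$. Hence $b_c$ exists and is unique, and $\min G_b$ is positive for $b<b_c$ and negative for $b>b_c$.

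Fix a small $\delta>0$. Suppose that for infinitely many $d$ some solution with $\kappa\le\nu+(b_c-\delta)\sqrt\nu$ had a negative part. A subsequence would satisfy Eq. (7) with $b<b_c$, contradicting Theorem 1. At $\kappa=\nu+(b_c+\delta)\sqrt\nu$, on the other hand, Theorem 1 gives a solution with a negative part for all large $d$. The threshold therefore lies at
$$\kappa_c=\nu+(b_c+o(1))\sqrt\nu. \tag{11}$$
Equation (2) and Stirling's formula turn this into Eq. (9). The last two assertions follow from Theorem 1 with $b=b_c$. ∎

To evaluate $b_c$, note that
$$1-\int_0^Z\omega J_1\,dz=\omega(Z)\sum_{n\ge0}(Z/b^2)^nJ_n(Z),$$
as one checks by differentiation. Equation (8) thus reads $\sum_{n\ge0} q^nJ_n(j)=0$ with $q=j/b^2$. The tabulated value $J_0(j)=-0.40276$ and the Bessel recurrence give $q\simeq0.6851$.

### B. A linear problem

For the rest of this section we fix a sequence satisfying Eq. (7) and take $d$ large. We put $a=b+2$, and $C$ denotes constants that depend only on $b$. In the variable $y\ge-\nu$, the measure $V^{-1}d^dr$ is $m(y)\,dy$ with
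$$m(y)=(1+y/\nu)^{\nu-1}.$$

The following lemma, proved in Appendix A, describes the space $\mathcal E$ near $r=1$.

**Lemma 1.** *(a) Every $\phi\in\mathcal E$ satisfies*
$$|\phi|\le\frac{C\|\phi\|}{1+y}\quad(y\ge0),\qquad m|\phi|\le C\|\phi\|\,e^{-|y|/2+a\sqrt{|y|}}\quad(y\le0). \tag{12}$$

*(b) Every sequence $\phi_d\in\mathcal E$ with bounded exterior norms has a subsequence that converges, locally uniformly in $y$, to a function*
$$e^{-y/2}\int_0^bA(p)J_0(p\sqrt y)\,p\,dp \tag{13}$$
*with real $A\in L^2(p\,dp)$. Along this subsequence,*
$$\liminf\|\phi_d\|^2\ge2\int_0^bA^2\,p\,dp,\qquad \int_B\phi_d\to2\int_0^bA\,e^{p^2/2}\,p\,dp. \tag{14}$$

*(c) If a real $A\in L^2(p\,dp)$ is supported in $[0,b']$ with $b'<b$, there is a sequence $\phi_d\in\mathcal E$ for which $\|\phi_d\|^2$ and $\int_B\phi_d$ converge to the two right sides in Eq. (14).*

The linear problem replaces the structure factor by a unit step at $k=\kappa$. Let $f_0\in L^2(B)$ solve $f_0-\chi Pf_0=\chi$. This is a resolvent equation for Slepian's concentration operator [14]. Its solution attains the maximum in
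$$M(\kappa)=\max_{f\in L^2(B)}\Big[2\int f-\int f^2+\int(Pf)^2\Big]=\int f_0. \tag{15}$$
Put $\gamma_0=Pf_0$ and $u_0=Tf_0$. Both belong to $\mathcal E$, and $\gamma_0=T(\chi u_0)$. For all $\phi\in\mathcal E$,
$$\int_{B^c}\gamma_0\phi=\int_B\phi,\qquad \int_{B^c}u_0\phi=\frac{\phi(0)}{\rho V}. \tag{16}$$
The first identity follows from $\int\gamma_0\phi=\int f_0\phi=\int_B(1+\gamma_0)\phi$. For the second, write $\phi=Tf$ with $f\in L^2(B)$; the left side is then $\int f\,(1-P)f_0=\int f$. Taking $\phi=\gamma_0$ and $\phi=u_0$ gives
$$M=1+\|\gamma_0\|^2=\|u_0\|^2.$$

**Lemma 2.** *(a) $M\to e^{b^2}$, and $1+\gamma_0\to G_b$ uniformly for $y\ge0$.*

*(b) $u_0>0$ in $B$, and $\varepsilon:=\sup_{B^c}|u_0|+\int_Bu_0\to0$.*

*Proof.* (a) By Eq. (16), $\gamma_0$ maximizes $2\int_B\phi-\|\phi\|^2$ over $\mathcal E$, and the maximum is $M-1$. Equations (12) and (16) give $\|\gamma_0\|^2=\int_B\gamma_0\le C\|\gamma_0\|$, so $\|\gamma_0\|$ is bounded. The limiting form of the functional is
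$$4\int_0^bAe^{p^2/2}p\,dp-2\int_0^bA^2p\,dp=e^{b^2}-1-2\int_0^b\big(A-e^{p^2/2}\big)^2p\,dp. \tag{17}$$

Apply Lemma 1(c) to $A=e^{p^2/2}$ restricted to $[0,b']$, and let $b'\uparrow b$. This gives $\liminf M\ge e^{b^2}$, which is trivial if $b=0$.

By Lemma 1(b), every subsequence of $\gamma_0$ has a further subsequence with a limit of the form (13), along which $\limsup(M-1)$ is at most the expression (17). This forces $A=e^{p^2/2}$ and $M\to e^{b^2}$. The first bound in Eq. (12) makes the convergence uniform for $y\ge0$.

(b) We have $u_0(0)=\rho VM>0$. Suppose that $u_0(s)=0$ with $0<s<1$. Then $\phi=u_0r^2/(r^2-s^2)$ lies in $\mathcal E$ and vanishes at the origin, while $\int_{B^c}u_0\phi>0$. This contradicts Eq. (16), so $u_0>0$ in $B$.

Next let $\kappa'=\kappa\sqrt{1+1/\nu}$. Using $f_0$ as a trial function in Eq. (15) for $\kappa'$, we obtain
$$M(\kappa')-M(\kappa)\ge\int_{0<y<1}u_0^2.$$
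The sequence $\kappa'$ satisfies Eq. (7) with the same $b$, so the left side tends to zero by part (a). The norms $\|u_0\|=\sqrt M$ are bounded. Any limit of $u_0$ provided by Lemma 1(b) is entire in $y$ and vanishes on $0<y<1$, so it vanishes identically. Equation (12) and dominated convergence now give $\varepsilon\to0$. ∎

### C. The nonlinear equation

Appendix B shows that, for large $d$, the PY equation has exactly one solution. We now compare it with $u_0$.

**Lemma 3.** *The difference $v=u-u_0$ satisfies $\|v\|\to0$.*

*Proof.* Subtract the second identity in Eq. (16) from Eq. (5), with $\phi=v$:
$$\int_{B^c}(w-u_0)v+\int_Bw(u-u_0)=0.$$
On $B^c$ we have
$$w-u_0=\frac{v}{(1+u)(1+u_0)}-\frac{u_0^2}{1+u_0}.$$
Therefore
$$\int_{B^c}\frac{v^2}{(1+u)(1+u_0)}+\int_Bwu=\int_Bwu_0+\int_{B^c}\frac{u_0^2\,v}{1+u_0}. \tag{18}$$

We may assume $\varepsilon\le1/2$. Since $w<1$ and $u_0>0$ in $B$, the right side is at most $\varepsilon+2\varepsilon\sqrt M\,\|v\|$. On the left, $wu\ge0$, and Eq. (12) gives $1+u\le2+C\|v\|$ on $B^c$. Hence
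$$\|v\|^2\le2(2+C\|v\|)\big(\varepsilon+2\varepsilon\sqrt M\|v\|\big)\le C\varepsilon\,(1+\|v\|^2),$$
and the claim follows. ∎

Together with Eq. (12) and Lemma 2, this gives
$$\sup_{B^c}|u|\to0,\qquad \|u\|^2\to e^{b^2},\qquad \int_{B^c}wu\to e^{b^2}. \tag{19}$$
Moreover $u(0)/(\rho V)=\int_{B^c}u_0u\to e^{b^2}$ by Eq. (16). Since $S(0)^{-1}=1+u(0)$ and $\rho V=2^d\eta$, this proves the second limit in Theorem 1.

To return to real space we must also control $w$ inside $B$. There $u$ may approach $-1$, which corresponds to a high peak of the structure factor at some $k<\kappa$. The next lemma bounds the weight of such peaks. Like Lemma 2(b), it uses the classical device for locating zeros of orthogonal polynomials.

**Lemma 4.** $\displaystyle\int_B|w|\,r^{1-\nu}\le C\,e^{a\sqrt{3\ln\nu}}$.

*Proof.* Where $u\ge-1/2$ we have $|w|\le1$, and $\int_Br^{1-\nu}=d/(\nu+1)<2$. Where $u<-1/2$ we have $|w|\le2wu$. Since $u(0)>0$, we are done if $u$ has no zero in $B$.

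Otherwise let $s<1$ be its smallest positive zero, and put
$$Y=\nu(1-s^2),\qquad \mu(r)=\frac{(1-s^2)\,r^2}{r^2-s^2},\qquad \phi=\mu u\in\mathcal E.$$
We have $\mu\ge1$ for $s<r\le1$, and $Y/\nu\le\mu\le1$ for $r\ge1$. In particular $\|\phi\|\le\|u\|\le C$. Because $\phi(0)=0$, Eq. (5) gives $\int w\phi=0$. Using $0<w<1$ for $r<s$, and then Eq. (12), we find
$$\int_{s<r<1}wu+\frac Y\nu\int_{B^c}wu\ \le\ \int_{r>s}w\phi\ \le\ \int_{r<s}|\phi|\ \le\ C\int_Y^\infty e^{-t/2+a\sqrt t}\,dt\ \le\ Ce^{-Y/2+a\sqrt Y}. \tag{20}$$

By Eq. (19), the second term on the left is at least $Y/(2\nu)$. This forces $Y\le3\ln\nu$ for large $d$, and therefore
$$s^{1-\nu}\le(1-Y/\nu)^{-\nu/2}\le2e^{Y/2}.$$
The first term in Eq. (20) now gives $\int_{s<r<1}wu\,r^{1-\nu}\le Ce^{a\sqrt Y}$. The set where $u<-1/2$ lies in $r>s$, so the lemma follows. ∎

### D. The pair distribution function

*Proof of Theorem 1.* It remains to show that $\gamma-\gamma_0\to0$ uniformly on $B^c$. We have $T\gamma=u-w=uw$ and $T\gamma_0=\chi u_0$. Hence
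$$\gamma-\gamma_0=T(\chi v)+T\xi,\qquad \xi=-\chi w+(1-\chi)\,uw.$$

The first term belongs to $\mathcal E$. Since $Tv$ vanishes on $B^c$, this term equals $-T((1-\chi)v)$ there, and its exterior norm is at most $\|v\|$. By Eq. (12) and Lemma 3, it tends to zero uniformly on $B^c$.

For the second term we use Landau's bound [15],
$$|J_\alpha(x)|\le\alpha^{-1/3}\qquad(\alpha>0,\ x\ge0). \tag{21}$$
For large $d$ we have $\kappa\le2\nu$. Equations (3) and (19) and Lemma 4 then give
$$\sup_{B^c}|T\xi|\le(\nu-1)^{-1/3}\Big[\int_B|w|\,r^{1-\nu}+\int_{B^c}uw\Big]\le C\nu^{-1/3}e^{a\sqrt{3\ln\nu}}\to0.$$
Lemma 2(a) completes the proof. ∎

## IV. Discussion

Equation (9) gives
$$\frac{\eta_c(d)}{d\ln d\;2^{-d}}=(e/2)^{d/2+o(d)}.$$
Neither form fitted in Ref. [5] can therefore describe $\eta_c$ at large $d$, whatever constants are used. At densities of order $d\ln d\,2^{-d}$, Theorem 1 applies with $b=0$, and the PY function $g_2$ converges uniformly to the unit step. It shows no depleted shell there.

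These statements about the PY equation are unconditional. If random close packing lies on the scale predicted by replica theory [7], they imply that $\eta_c$ is not the random close packing density in high dimensions.

The threshold is also distinct from the ring-diagram spinodal [9] and the Torquato-Stillinger density [11,13]. Both have the form $(e/8)^{d/2}\exp[O(d^{1/3})]$, which still corresponds to $b=0$. The PY structure develops only in the wider window where $\kappa-\nu$ is of order $\sqrt\nu$. In that window the virial pressure is $e^{b^2/2}$ times its second-virial approximation, to leading order. At the threshold this factor is about 16.4.

Theorem 2 supports a working assumption of Ref. [5]: for large $d$, positivity is first lost in the oscillation nearest to contact.

Table I converts the odd-dimensional thresholds of Ref. [5] into wavenumbers by Eq. (2). We omit the even-dimensional values, which are Padé estimates. With no fitted parameter, the two explicit terms of Eq. (11) leave a nearly constant remainder. This is consistent with the theorem, although the theorem gives no error bound in these dimensions.

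**Table I.** Published thresholds compared with Eq. (11).

| $d$ | 3 | 5 | 7 | 9 |
|---|---|---|---|---|
| $\eta_c$ from Ref. [5] | 0.613 | 0.367 | 0.207 | 0.112 |
| $\kappa_c$ from Eq. (2) | 6.98 | 8.66 | 10.28 | 11.85 |
| $\nu+b_c\sqrt\nu$ | 4.40 | 6.24 | 7.92 | 9.52 |
| difference | 2.58 | 2.42 | 2.36 | 2.33 |

## V. Summary and future perspective

We have shown that the PY pair distribution function loses positivity in every sufficiently high dimension, and that the threshold is given by Eq. (9). Up to and across the threshold, $g_2$ is described by the one-parameter family $G_b$. The threshold lies exponentially above the scalings proposed for random close packing.

Two questions are left open. Our argument gives no rate for the $o(1)$ term in Eq. (9), so it does not determine the prefactor of $\eta_c$. Also, we prove that $g_2$ has a negative part for each fixed $b>b_c$, but not that it keeps one at every higher density.

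## Appendix A: Band-limited functions near contact

We prove Lemma 1. Using normal families to reach a Bessel limit is in the spirit of Lubinsky's approach to hard-edge universality [16].

For $\phi\in\mathcal E$ put $\Phi(x)=\phi\big(\sqrt{1+x^2/\nu}\big)$, so that $y=x^2$. This is an even entire function of $x=x_1+ix_2$, real on both axes. Since $|\mathrm{Im}\sqrt{1+z^2}|\le|\mathrm{Im}\,z|$, it is bounded by a multiple of $e^{\kappa|x_2|/\sqrt\nu}$. The function
$$H(x)=x^{1/2}\,\Phi(x)\,\big(1-ix/\sqrt\nu\big)^{\nu-1}e^{i\kappa x/\sqrt\nu}$$
is therefore holomorphic in the upper half-plane, continuous up to the real axis, and polynomially bounded. On the real axis,
$$\int_{-\infty}^\infty|H|^2dx=\int_0^\infty\Phi(x)^2\,m(x^2)\,2x\,dx=\|\phi\|^2.$$

Apply Cauchy's formula and the Cauchy-Schwarz inequality to $H(x)(1-i\delta x)^{-N}$, with an integer $N>\nu+1$, and let $\delta\downarrow0$. This gives $|H(x)|^2\le\|\phi\|^2/(4\pi x_2)$. Since $|x|\ge x_2$,
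$$|\Phi(x)|\le\frac{\|\phi\|}{x_2}\,\big|1-ix/\sqrt\nu\big|^{1-\nu}e^{\kappa x_2/\sqrt\nu}\qquad(x_2>0). \tag{A1}$$
The lower half-plane is covered by symmetry.

**(a)** For large $d$ we have $\kappa-\nu+1\le a\sqrt\nu$. Using $\ln(1+t)\ge t-t^2/2$ in Eq. (A1) gives
$$|\Phi(x)|\le\frac{\|\phi\|}{x_2}\,e^{ax_2+x_2^2/2}\Big[1+\frac{x_1^2}{(\sqrt\nu+x_2)^2}\Big]^{-(\nu-1)/2}. \tag{A2}$$
By Bernoulli's inequality, the right side is at most $C\|\phi\|/[x_2(1+x_1^2)]$ for $0<x_2\le2$.

The function $|\Phi|^{1/2}$ is subharmonic, and $|x_2|^{-1/2}$ is locally integrable. Averaging over discs of radius 1 therefore removes the singular factor:
$$|\Phi(x)|\le\frac{C\|\phi\|}{1+x_1^2}\qquad(|x_2|\le1). \tag{A3}$$
This proves the first bound in Eq. (12), and the second for $-1\le y\le0$.

For $y=-q^2$ with $1\le q\le\sqrt\nu$, take $x=iq$ in Eq. (A1). The inequality $\ln(1-t)\le-t-t^2/2$ gives
$$m|\phi|\le\|\phi\|\,(1-q/\sqrt\nu)^{\nu-1}e^{\kappa q/\sqrt\nu}\le\|\phi\|\,e^{1/2+aq-q^2/2},$$
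which completes the second bound.

**(b)** By Eqs. (A2) and (A3), the functions $\Phi_d$ are locally bounded in $\mathbb C$. By Montel's theorem a subsequence converges locally uniformly. Write its limit as $e^{-x^2/2}\psi(x)$, with $\psi$ even and entire.

For fixed $x$,
$$(1-ix/\sqrt\nu)^{1-\nu}=\exp\big[i\sqrt\nu\,x-x^2/2+o(1)\big].$$
Equations (A1) and (7) thus give $|\psi(x)|\le \mathrm{const}\cdot e^{b|x_2|}/|x_2|$, and averaging over discs again removes the denominator. Since $m(y)\to e^y$, Fatou's lemma gives
$$\int_0^\infty\psi(x)^2\,2x\,dx\le\liminf\|\phi_d\|^2.$$

So $\psi$ is a radial $L^2$ function on $\mathbb R^2$ of exponential type at most $b$. By the Paley-Wiener theorem in two dimensions,
$$\psi(x)=\int_0^bA(p)J_0(px)\,p\,dp,$$
and Plancherel's theorem gives the first part of Eq. (14).

For the second part, Eq. (12) permits dominated convergence:
$$\int_B\phi_d\to\int_0^\infty e^{-q^2/2}\psi(iq)\,2q\,dq=2\int_0^bA\,e^{p^2/2}p\,dp.$$
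Here we used $\int_0^\infty e^{-q^2/2}I_0(pq)\,q\,dq=e^{p^2/2}$.

**(c)** With $\psi$ defined from $A$ as above, put
$$\phi_d(r)=r^{-\nu}\,\frac{J_\nu(\nu r)}{J_\nu(\nu)}\;\psi\big(\sqrt{\nu(r^2-1)}\big).$$
This function is even and entire. Its exponential type is at most $\nu+b'\sqrt\nu$, which is less than $\kappa$ for large $d$.

We use the transition-region expansion [17],
$$J_\nu(\nu+t\nu^{1/3})=2^{1/3}\nu^{-1/3}\big[\mathrm{Ai}(-2^{1/3}t)+o(1)\big],$$
which is uniform for bounded real $t$. Together with Eq. (21), it shows that the ratio $J_\nu(\nu r)/J_\nu(\nu)$ is uniformly bounded, and that it tends to 1 for each fixed $y$. By dominated convergence,
$$\|\phi_d\|^2=\int_0^\infty r^{-2}\,\frac{J_\nu(\nu r)^2}{J_\nu(\nu)^2}\,\psi(\sqrt y)^2\,dy\to2\int_0^bA^2p\,dp.$$
In particular $\phi_d\in\mathcal E$, with bounded exterior norm. Also $\phi_d\to e^{-y/2}\psi(\sqrt y)$ pointwise, so the limit of $\int_B\phi_d$ follows as in part (b). ∎

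## Appendix B: Existence and uniqueness

We use the standard variational approach to closures of this type [18], and include the argument for completeness.

**Uniqueness.** For two solutions, Eq. (5) gives
$$0=\int(w_1-w_2)(u_1-u_2)=\int\frac{(u_1-u_2)^2}{(1+u_1)(1+u_2)},$$
so $u_1=u_2$.

**Existence.** Take $d$ so large that $\varepsilon\le1/4$ in Lemma 2. Let $\Psi(t)=t-\ln(1+t)$ for $t>-1$, and $\Psi=+\infty$ otherwise. On $\mathcal E$ consider
$$I(\phi)=\int\Psi(\phi)-\int_{B^c}u_0\phi.$$
We have $\Psi(t)\ge t^2/[2(1+|t|)]$. Minimizing over $t$ also gives $\tfrac12\Psi(t)-\alpha t\ge-2\alpha^2$ for $|\alpha|\le1/4$. With Eq. (12), these inequalities yield
$$I(\phi)\ge\frac{\|\phi\|^2}{4(1+C\|\phi\|)}-2M.$$

A minimizing sequence is therefore bounded in $L^2$ and has a weakly convergent subsequence. Weak convergence in $\mathcal E$ implies pointwise convergence. By Fatou's lemma the limit $u$ is a minimizer, and $u\ge-1$.

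The inequality $I(u)\le I((1-\delta)u)$ and the convexity of $\Psi$ give
$$\int\frac{(1-\delta)u^2}{1+(1-\delta)u}\le\int_{B^c}u_0u=\frac{u(0)}{\rho V}.$$
Letting $\delta\downarrow0$ shows that $u^2/(1+u)$ is integrable and that $u(0)\ge0$. Integrability excludes a zero of $1+u$ at any $r>0$. Since $u\to0$ at infinity, $1+u$ is bounded below by a positive constant.

Thus $w=u/(1+u)$ is square integrable. The elements of $\mathcal E$ are bounded, so we may vary $u$ in any direction $\phi\in\mathcal E$. This gives $\int w\phi=\int_{B^c}u_0\phi$, which by Eq. (16) is Eq. (5). ∎
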